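# Local extinction and almost sure growth of continuous-state branching processes with countably many types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou and Palau proved, under an $x\log x$ condition, that a continuous-state branching process with countably many types dies out locally if and only if its mean growth exponent $\lambda$ is nonpositive. They conjectured that otherwise $e^{-\lambda t}X_t(i)$ has a nontrivial almost sure limit. We remove the $x\log x$ condition and show that, on local survival, every type grows with exponent exactly $\lambda$. We then settle the conjecture. The limit always exists, and we give a necessary and sufficient condition for it to be nontrivial. This condition can fail even under positive recurrence and a uniform $x\log x$ bound. The main tool is a strong law of large numbers on an arbitrary type space that needs only first moments and no rate of mixing. It also answers a question of André and Duchamps on Galton–Watson processes.

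## 1. Introduction

### 1.1 The model

Let $E$ be finite or countable. For a measure $z$ on $E$, write $z_j=z(\{j\})$, $\langle f,z\rangle=\sum_j f(j)z_j$ and $|z|=\langle 1,z\rangle$. Consider the branching mechanism
$$
\Psi(i,f)=-Lf(i)+c_if(i)^2+\int\big(e^{-\langle f,z\rangle}-1+\langle f,z\rangle\big)\,\Pi_i(dz).
$$
Here $L$ is a real matrix, $c_i\ge0$, and $\Pi_i$ is a measure on the nonzero finite measures on $E$. We assume
$$
\int z_j\,\Pi_i(dz)\le L_{ij}\quad(j\ne i),\qquad
C_0:=\sup_i\Big(\sum_j|L_{ij}|+c_i+\int(|z|\wedge|z|^2)\,\Pi_i(dz)\Big)<\infty. \tag{1.1}
$$
By [Li, Chapter 2 and Theorem 5.12], there is a Markov process $X$ of finite measures, with right-continuous coordinates, such that for bounded $f\ge0$
$$
\mathbf E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}, \tag{1.2}
$$
where $V_tf=f-\int_0^t\Psi(\cdot,V_sf)\,ds$. Its mean semigroup is $M_t=e^{tL}$. We extend (1.2) to unbounded $f\geq 0$ by monotone convergence.

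The model of Kyprianou and Palau [KP] is a special case. In their notation, $\Pi_i$ is the image of $\ell(i,du)$ under $u\mapsto u\delta_i$ plus the image of $\beta(i)\mathrm n(i,du)$ under $u\mapsto u\pi_i$, and
$$
L_{ij}=-b(i)\mathbf 1_{i=j}+\beta(i)\Big(d(i)+\int u\,\mathrm n(i,du)\Big)\pi_i(j).
$$

We assume that $L$ is irreducible and that $X$ is not deterministic, meaning that some $c_i$ or some $\Pi_i$ is nonzero. The second assumption is also needed in [KP]: if $L$ generates a positive recurrent chain, the deterministic flow $\mu e^{tL}$ is critical but does not die out.

By supermultiplicativity and irreducibility,
$$
\lambda=\lim_{t\to\infty}t^{-1}\log M_t(i,j)
$$
exists, is finite, and does not depend on $i,j$. It equals $-\Lambda$ in the notation of [KP]. As recalled in Section 2, there is $h:E\to(0,\infty)$ with $M_th\le e^{\lambda t}h$. Fix such an $h$. Then
$$
P_t(i,j)=e^{-\lambda t}M_t(i,j)\,h_j/h_i
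$$
is the transition function of a possibly killed Markov chain, the *spine*.

Fix $o\in E$. We call $L$ *$\lambda$-positive* if $\lim_t e^{-\lambda t}M_t(o,o)>0$. Equivalently, the spine is conservative and positive recurrent. In that case $\nu$ denotes its stationary law.

The initial measure $\mu$ is finite and nonzero, with $\langle h,\mu\rangle<\infty$. This includes the finitely supported measures considered in [KP]. Let $W$ be the limit of the nonnegative supermartingale $W_t=e^{-\lambda t}\langle h,X_t\rangle$. The event of *local survival* is
$$
\mathcal S=\Big\{\limsup_{t\to\infty}X_t(i)>0\text{ for some }i\Big\}.
$$

### 1.2 Previous results

Following the approach of Engländer and Kyprianou [EK] to superdiffusions, Kyprianou and Palau [KP, Theorem 2] proved that $\mathbf P_\mu(\mathcal S)=0$ if and only if $\lambda\le0$, provided
$$
\int|z|\log^+|z|\,\Pi_i(dz)<\infty\quad\text{for every }i. \tag{1.3}
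$$
They conjectured that, under (1.3) and $\lambda>0$, the process $e^{-\lambda t}X_t(i)$ converges almost surely to a nontrivial limit. The strongest related results that I know are the following.

* **Finitely many types.** Kyprianou, Palau and Ren [KPR] proved the conjecture for finite $E$.
* **Non-local superprocesses.** Ren, Song and Yang [RSY] gave an $L\log L$ criterion under spectral hypotheses. Palau and Yang [PY] proved a strong law. Their hypotheses include a bounded eigenfunction, a moment of order $p>1$, and uniform convergence of the transition density of the spine.
* **Galton–Watson processes with countably many types.** For positive recurrent mean matrices, André and Duchamps [AD] characterised nondegeneracy of $W$ and proved convergence of the type distribution in probability. They obtained almost sure convergence under additional variance or entropy conditions, and explicitly left the general case open.
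* **Particle systems on general spaces.** Asmussen and Hering [AH] proved a strong law under uniform convergence of the mean semigroup. Bansaye, Berah and Cloez [BBC] relaxed this to weighted total variation convergence at a rate $a_n$ with $\sum a_n/n<\infty$, under a weighted $L\log L$ condition.

### 1.3 New results

Condition (1.3) is not assumed in Theorems 1 and 2.

**Theorem 1 (extinction or growth at the exact exponent).**

(a) If $\lambda\le0$, then $e^{-\lambda t}X_t(i)\to0$ almost surely for every $i$. In particular $\mathbf P_\mu(\mathcal S)=0$.

(b) If $\lambda>0$, then $\mathbf P_\mu(\mathcal S)>0$, and almost surely on $\mathcal S$,
$$
\lim_{t\to\infty}t^{-1}\log X_t(i)=\lambda\qquad\text{for every }i\in E.
$$

In particular, the events of extinction on the different nonempty finite sets of types coincide almost surely.

For the next theorem, delete the jumps larger than $x\ge1$ from the mean matrix, and take the Green function at $\lambda$:
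$$
L^x_{ij}=L_{ij}-\int_{|z|>x}z_j\,\Pi_i(dz),\qquad
G_x=\int_0^\infty e^{-\lambda t}\,e^{tL^x}(o,o)\,dt\in(0,\infty].
$$
Our criterion is
$$
\int_1^\infty\frac{dx}{x\,G_x}<\infty. \tag{K}
$$
With one type, $1/G_x=\int_{z>x}z\,\Pi(dz)$, so (K) is the classical $x\log x$ condition.

**Theorem 2 (resolution of the conjecture).** Let $\lambda>0$.

(a) If $L$ is not $\lambda$-positive, then $e^{-\lambda t}X_t(i)\to0$ almost surely for every $i$.

(b) If $L$ is $\lambda$-positive, then
$$
\sum_{i\in E}\big|e^{-\lambda t}h_iX_t(i)-\nu_iW\big|\longrightarrow0\quad\text{almost surely.}
$$

(c) Let $L$ be $\lambda$-positive. If (K) holds, then $\mathbf E_\mu W=\langle h,\mu\rangle$ and $\{W>0\}=\mathcal S$ almost surely. If (K) fails, then $W=0$ almost surely.

Thus $e^{-\lambda t}X_t(i)$ always converges almost surely, and its limit is nontrivial exactly when $L$ is $\lambda$-positive and (K) holds.

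**Corollary 3.** Let $\lambda>0$ and let $L$ be $\lambda$-positive. Each of the following implies (K):

(i) $\sup_i\int_{|z|>1}|z|^p\,\Pi_i(dz)<\infty$ for some $p>1$;

(ii) $\sum_i(\nu_i/h_i)\int\langle h,z\rangle\log^+|z|\,\Pi_i(dz)<\infty$.

In (i), $|z|^p$ cannot be replaced by $|z|\log|z|$, even in the model of [KP].

Theorem 2(b) comes from a general result, for which we use the following setting.

**General setting.** Let $E$ be any measurable space and $h:E\to(0,\infty)$ a measurable function. Let $\mathcal N$ be a set of measures $\mu$ with $\langle h,\mu\rangle<\infty$ that contains the Dirac masses. Let $X$ be a time-homogeneous Markov process in $\mathcal N$, in discrete or continuous time. Assume that (1.2) holds for measurable $f\ge0$ with $f/h$ bounded, where $V_tf(x)=-\log\mathbf E_{\delta_x}e^{-\langle f,X_t\rangle}$. Assume also one of:

* **(C)** $\mathcal N$ is closed under multiplication by positive constants (superprocesses);
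* **(P)** $\mathcal N$ consists of finite or countable sums of Dirac masses (particle systems).

Put $M_tf(x)=\mathbf E_{\delta_x}\langle f,X_t\rangle$, and assume $M_th\le e^{\lambda t}h$ for some real $\lambda$. Define
$$
P_tg=e^{-\lambda t}M_t(hg)/h,\qquad Y_t(dx)=e^{-\lambda t}h(x)X_t(dx),\qquad W_t=\langle1,Y_t\rangle,
$$
and let $W$ be the limit of the supermartingale $W_t$.

**Theorem 4 (strong law under ergodicity alone).** In the general setting, suppose that $\lambda>0$ and $M_th=e^{\lambda t}h$. Suppose also that there is a probability measure $\nu$ such that
$$
P_tg(x)\to\nu(g)\quad\text{for every }x\text{ and every bounded measurable }g. \tag{1.4}
$$
Then for every $\mu\in\mathcal N$ and every bounded measurable $g$,
$$
e^{-\lambda n}\langle hg,X_n\rangle\longrightarrow\nu(g)\,W\qquad\mathbf P_\mu\text{-almost surely.}
$$
In continuous time, if also $\|P_sg-g\|_\infty\to0$ as $s\downarrow0$, the convergence holds as $t\to\infty$ through the rationals. It therefore holds through the reals when $\langle hg,X_t\rangle$ is right-continuous.

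Consider a supercritical Galton–Watson process with countably many types whose mean matrix is irreducible, aperiodic and positive recurrent. Then (1.4) holds, and Theorem 4 with Scheffé's lemma gives $\sum_i|Y_n(i)-\nu_iW|\to0$ almost surely. This is the statement left open in [AD].

**Sources of ideas.** The marked spine in Section 5 is that of [KP, KPR], in the tradition of [LPP]. Testing nondegeneracy on one cycle of the spine follows [AD]. The proof of Theorem 4 uses Tanny's zero–one law [T] and a version of the Harris–Roberts principle [HR] that almost sure properties of the spine pass to the population. Both are reproved in the form needed. Deducing convergence from lower bounds and convergence of the total mass is a device from [AH]. The key step here is to combine these with an exponential bound on lower deviations, which needs no higher moments.

## 2. Preliminaries

### 2.1 The spine for countable $E$

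These facts are classical; see [K]. For $\alpha>\lambda$, let $h^\alpha(i)$ be proportional to $\int_0^\infty e^{-\alpha t}M_t(i,o)\,dt$, with $h^\alpha(o)=1$. Then $M_th^\alpha\le e^{\alpha t}h^\alpha$, and hence
$$
e^{-\alpha}M_1(i,o)\le h^\alpha(i)\le e^\alpha/M_1(o,i).
$$
So $h=\liminf_nh^{\lambda+1/n}$ is positive and finite, and $M_th\le e^{\lambda t}h$ by Fatou's lemma.

For any such $h$, letting $t\downarrow0$ and using Fatou's lemma again gives $Lh\le\lambda h$. Therefore
$$
Q_{ij}=L_{ij}h_j/h_i-\lambda\mathbf 1_{i=j}
$$
is an irreducible sub-Markov generator with $|Q_{ii}|\le q:=|\lambda|+C_0$. Expanding the exponential of the nonnegative matrix $Q+qI$ shows that $P_t=e^{tQ}$.

If $L$ is $\lambda$-positive, then $M_th=e^{\lambda t}h$ and $P_t(i,\cdot)\to\nu$ in total variation. Otherwise $P_t(i,j)\to0$ for all $i,j$.

### 2.2 Tools in the general setting

Let $(\mathcal F_t)$ be the filtration of $X$. Differentiating (1.2) at zero and using the Markov property gives
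$$
\mathbf E_\mu[\langle g,Y_{t+s}\rangle\mid\mathcal F_t]=\langle P_sg,Y_t\rangle. \tag{2.1}
$$
Thus $W_t$ is indeed a supermartingale. It converges almost surely along any countable unbounded set of times, and the limit $W$ does not depend on that set.

Put $v_\theta(x)=-\log\mathbf E_{\delta_x}e^{-\theta W}$. Jensen's inequality, dominated convergence in (1.2), and the Markov property give respectively
$$
v_\theta\le\theta h,\qquad
\mathbf E_\mu e^{-\theta W}=e^{-\langle v_\theta,\mu\rangle},\qquad
v_\theta=V_t\big(v_{\theta e^{-\lambda t}}\big). \tag{2.2}
$$

Set $U_tf=V_tf$ in case (C), and $U_tf=1-e^{-V_tf}$ in case (P). For $f,f'\ge0$ bounded by multiples of $h$,
$$
U_tf\le V_tf\le M_tf,\qquad U_t(f+f')\le U_tf+M_tf'. \tag{2.3}
$$
The first two inequalities are immediate. The last follows from the subadditivity of $U_t$. In case (P), this holds because $a\mapsto1-e^{-a}$ is subadditive. In case (C), the pair $(\langle f,X_t\rangle,\langle f',X_t\rangle)$ is infinitely divisible under $\mathbf P_{\delta_x}$, by (1.2) with $\mu=\delta_x/n$. We then apply the same subadditivity inside its Lévy–Khintchine formula.

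**Lemma 5.** In continuous time, let $\delta>0$ and put $t^+=\delta\lceil t/\delta\rceil$. If $0\le g\le1$ and $\langle g,Y_{n\delta}\rangle\to\zeta$ almost surely, then
$$
\liminf_{t\to\infty,\ t\in\mathbb Q}\langle P_{t^+-t}\,g,Y_t\rangle\ge\zeta\quad\text{almost surely.}
$$

*Proof.* The variable $\zeta_N=\inf_{n\ge N}\langle g,Y_{n\delta}\rangle$ is integrable. For $t\ge N\delta$, (2.1) gives $\langle P_{t^+-t}g,Y_t\rangle\ge\mathbf E_\mu[\zeta_N\mid\mathcal F_t]$. The right side tends to $\zeta_N$. Now let $N\to\infty$. ∎

## 3. Proof of Theorem 4

We may assume $0\le g\le1$. We first work at integer times. Put $\rho=e^\lambda$ and $P=P_1$. Let $(\eta_n,\mathbb P_x)$ be the Markov chain with kernel $P$, and let $\Theta$ be the shift on its paths.

By (1.4), $\nu$ is invariant and bounded harmonic functions are constant. So each shift-invariant event has the same probability, $0$ or $1$, under $\mathbb P_\nu$ and under every $\mathbb P_x$. In particular the chain is stationary and ergodic under $\mathbb P_\nu$.

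**Step 1. Either $W=0$ almost surely for every $\mu$, or $\mathbf E_\mu W=\langle h,\mu\rangle$ for every $\mu$.** This step does not use $\lambda>0$.

Let $\kappa(x)=\mathbf E_{\delta_x}W/h(x)\in[0,1]$. Differentiating (2.2) at $\theta=0$ gives $\mathbf E_\mu W=\langle\kappa h,\mu\rangle$, so $\mathbf E_\mu[W\mid\mathcal F_n]=\langle\kappa,Y_n\rangle$. It follows that $P\kappa=\kappa$, so $\kappa$ is constant. Letting $n\to\infty$ gives $W=\kappa W$, whence $\kappa\in\{0,1\}$.

If $\kappa=0$, the theorem follows from $\langle g,Y_t\rangle\le W_t$. Assume from now on that $\kappa=1$.

**Step 2. A lower bound on $V_m$.** Put $u_\theta=v_\theta$ in case (C), and $u_\theta=1-e^{-v_\theta}$ in case (P). Define
$$
\varepsilon_\theta=1-\frac{u_\theta}{\theta h}\in[0,1].
$$
The function $\theta\mapsto u_\theta(x)$ is concave, vanishes at $0$, and has slope $h(x)$ there. Hence $\varepsilon_\theta(x)\downarrow0$ as $\theta\downarrow0$.

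The last identity in (2.2) implies $u_\theta\le M_1u_{\theta/\rho}$. In case (C) this is Jensen's inequality. In case (P) it follows from $1-\prod_k(1-a_k)\le\sum_ka_k$ for $a_k\in[0,1]$. Consequently
$$
P\varepsilon_{\theta/\rho}\le\varepsilon_\theta. \tag{3.1}
$$

By (2.2) and monotonicity, $u_\theta\le U_m(\theta\rho^{-m}h)$. Split $h=hg+h(1-g)$ and apply (2.3):
$$
u_\theta\le V_m(\theta\rho^{-m}hg)+\theta h\,(1-P^mg).
$$
That is,
$$
V_m(\theta\rho^{-m}hg)\ge\theta h\,(P^mg-\varepsilon_\theta). \tag{3.2}
$$

**Step 3. For every $x$, $\varepsilon_{n\rho^{-n}}(\eta_n)\to0$ $\mathbb P_x$-almost surely.** Fix $a>0$ and define
$$
k(x)=\min\{k\in\mathbb Z_{\ge0}:\varepsilon_{\rho^{-k}}(x)\le a\},\qquad
\Gamma=\sup_{n\ge0}\,(k(\eta_n)-n).
$$
For each integer $l\geq 0$, (3.1) shows that $(\varepsilon_{\rho^{-l-n}}(\eta_n))_n$ is a nonnegative supermartingale. The maximal inequality gives
$$
\mathbb P_x(\Gamma>l)\le\varepsilon_{\rho^{-l}}(x)/a\longrightarrow0\qquad(l\to\infty).
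$$
So $\Gamma$ is almost surely finite.

Under $\mathbb P_\nu$, the sequence $\Gamma_n=\Gamma\circ\Theta^n$ is stationary, and $\Gamma_{n+1}\le\Gamma_n+1$. The ergodic theorem, applied to the nonnegative variable $1+\Gamma_0-\Gamma_1$, shows that $\Gamma_n/n$ has an almost sure limit. This limit is $0$, because $\Gamma_n/n\to0$ in probability by stationarity.

Since $0\le k(\eta_n)\le\Gamma_n$, we get $k(\eta_n)=o(n)$. This event is shift-invariant, so it holds almost surely under every $\mathbb P_x$. As $\rho>1$, eventually $n\rho^{-n}\le\rho^{-k(\eta_n)}$, and then $\varepsilon_{n\rho^{-n}}(\eta_n)\le a$. Since $a$ is arbitrary, the claim follows.

**Step 4. Let $d_n=\sup_{m\ge n}|P^mg-\nu(g)|$. For every $x$, $d_n(\eta_n)\to0$ $\mathbb P_x$-almost surely.** Fix $a>0$. By (1.4), there is $l$ such that $B=\{d_l\le a\}$ has $\nu(B)>0$. Let $\tau$ be the entrance time of $B$. The strong Markov property gives
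$$
d_n(y)\le a+\mathbb P_y(\tau>n/2)\qquad(y\in E,\ n\ge2l).
$$
Visits to $B$ have positive asymptotic density, so $\tau\circ\Theta^n=o(n)$ almost surely. The events
$$
F_N=\{\tau\circ\Theta^m>m/2\text{ for some }m\ge N\}
$$
therefore decrease to a null set. For $n\ge N$,
$$
\mathbb P_{\eta_n}(\tau>n/2)\le\mathbb P_x(F_N\mid\eta_0,\dots,\eta_n),
$$
and the right side tends to $\mathbf 1_{F_N}$. Letting $N\to\infty$ gives $\limsup_n d_n(\eta_n)\le a$, as required.

**Step 5. Transfer to the population.** For $n\geq1$, put
$$
e_n=d_n+\varepsilon_{n\rho^{-n}}\in[0,2],\qquad H_n(x)=\mathbb E_x\sup_{k\ge0}e_{n+k}(\eta_k).
$$
Then $e_n\le H_n$ and $PH_{n+1}\le H_n$. By Steps 3 and 4,
$$
P^nH_n(x)=\mathbb E_x\sup_{k\ge n}e_k(\eta_k)\to0.
$$
By (2.1), $\langle H_n,Y_n\rangle$ is a nonnegative supermartingale. Its mean $\langle hP^nH_n,\mu\rangle$ tends to $0$ by dominated convergence. Hence
$$
\langle e_n,Y_n\rangle\to0\qquad\mathbf P_\mu\text{-almost surely.} \tag{3.3}
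$$

**Step 6. Lower deviations.** Let $m\in\{n,n+1\}$. The Markov property and (3.2), with $\theta=n\rho^{-n}$, give
$$
\mathbf E_\mu\big[e^{-n\langle g,Y_{n+m}\rangle}\mid\mathcal F_n\big]
\le\exp\big\{-n\big(\nu(g)W_n-\langle e_n,Y_n\rangle\big)\big\}.
$$
By the conditional Markov inequality, for every $a>0$,
$$
\mathbf P_\mu\big(\langle g,Y_{n+m}\rangle\le\nu(g)W_n-\langle e_n,Y_n\rangle-a\big)\le e^{-an}.
$$
The numbers $n+m$ cover all integers from $2$ on. The Borel–Cantelli lemma and (3.3) therefore give
$$
\liminf_n\langle g,Y_n\rangle\ge\nu(g)W.
$$
The same bound for $1-g$, together with $W_n\to W$, gives the matching upper bound. This proves convergence at integer times.

**Step 7. Continuous time.** Steps 1–6 apply to $(X_{n\delta})_n$ for every $\delta>0$. Lemma 5 yields
$$
\liminf_{t\to\infty,\ t\in\mathbb Q}\langle g,Y_t\rangle\ge\nu(g)W-W\sup_{s\le\delta}\|P_sg-g\|_\infty.
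$$
Let $\delta\downarrow0$ along a sequence, and then repeat the argument for $1-g$. ∎

## 4. Almost sure convergence for countably many types

From now on we work in the model of Section 1.1, which falls under case (C).

**Proof of Theorem 2(b).** We have $\|P_sg-g\|_\infty\le2qs\|g\|_\infty$. Theorem 4 therefore gives $Y_t(i)\to\nu_iW$ for all $i$, along rational times. Since $W_t\to W$, Scheffé's lemma gives $\sum_i|Y_t(i)-\nu_iW|\to0$ along rational times. By right-continuity and Fatou's lemma, the value of this sum at a real time $t$ is at most its supremum over rational times larger than $t$. ∎

Theorem 2(a) is contained in the next proposition.

**Proposition 6.** If $L$ is not $\lambda$-positive, then $e^{-\lambda t}X_t(i)\to0$ almost surely for every $i$, whatever the sign of $\lambda$.

*Proof.* Since $o$ is arbitrary, it suffices to treat $i=o$. We first show that
$$
\sup_iP_T(i,o)\to0\qquad(T\to\infty). \tag{4.1}
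$$
Write $P_t=\sum_ke^{-qt}\frac{(qt)^k}{k!}(I+Q/q)^k$, where $I+Q/q$ is substochastic. Differentiating gives the operator norm bound
$$
\|P_t'\|\le\sum_ke^{-qt}\frac{(qt)^k}{k!}\,\frac{|k-qt|}{t}\le\sqrt{q/t}.
$$
The expected time spent at $o$ during $[0,s]$ is largest when the chain starts at $o$. Hence
$$
P_T(i,o)\le s\sqrt{q/T}+\frac1s\int_0^sP_{T+r}(i,o)\,dr
\le s\sqrt{q/T}+\frac1s\int_0^sP_r(o,o)\,dr.
$$
Letting $T\to\infty$ and then $s\to\infty$ proves (4.1).

Now fix an integer $T\ge1$. For $0\le g\le1$, put
$$
R_n(g)=\langle P_Tg,Y_n\rangle+\log\mathbf E_\mu\big[e^{-\langle g,Y_{n+T}\rangle}\mid\mathcal F_n\big].
$$
This equals $\langle M_Tf-V_Tf,X_n\rangle$ with $f=e^{-\lambda(n+T)}hg$. By (2.3), $0\le R_n(g)\le R_n(1)$. Since $P_T1\le1$,
$$
\mathbf E_\mu[e^{-W_{n+T}}\mid\mathcal F_n]\ge e^{-W_n}(1+R_n(1)).
$$
Taking expectations and telescoping gives $\mathbf E_\mu\sum_ne^{-W_n}R_n(1)\le T$. As $\sup_nW_n<\infty$, it follows that $\sum_nR_n(1)<\infty$ almost surely.

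Let $\Delta_n=Y_{n+T}(o)-\langle P_T\mathbf 1_o,Y_n\rangle$. Then
$$
\mathbf E_\mu[e^{-\Delta_n}-1+\Delta_n\mid\mathcal F_n]=e^{R_n(\mathbf 1_o)}-1,
$$
which is almost surely summable. The function $e^{-x}-1+x$ is nonnegative and is bounded away from zero outside each neighbourhood of $0$. The conditional Borel–Cantelli lemma, applied in each residue class modulo $T$, gives $\Delta_n\to0$. Hence
$$
\limsup_nY_n(o)\le W\sup_iP_T(i,o),
$$
and (4.1) shows that $Y_n(o)\to0$.

Finally, apply Lemma 5 with $\delta=1$, $g=1-\mathbf 1_o$ and $\zeta=W$. For $s\le1$ we have $P_sg\le1-e^{-q}\mathbf 1_o$. Thus $\liminf_t\,(W_t-e^{-q}Y_t(o))\ge W$ along rational times. So $Y_t(o)\to0$ along rational times, and along real times by right-continuity. ∎

## 5. When the limit is nontrivial

In this section $L$ is $\lambda$-positive and $h_o=1$. The sign of $\lambda$ is arbitrary unless stated.

### 5.1 The marked spine

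Define
$$
K_i(dz,j)=\frac{z_jh_j}{h_i}\,\Pi_i(dz).
$$
For $j\ne i$, (1.1) shows that the total mass $k_{ij}$ of $K_i(\cdot,j)$ is at most $Q_{ij}$. Treating $j=i$ separately gives
$$
\sum_j\int(1\wedge|z|)\,K_i(dz,j)=\int(1\wedge|z|)\frac{\langle h,z\rangle}{h_i}\,\Pi_i(dz)\le C_0+q. \tag{5.1}
$$

Construct a marked chain $(\eta_t,\mathbb P_i)$ from independent Poisson point processes as follows. While the chain is at $i$:

* at rate $K_i(dz,j)$, it records the mark $z$ and moves to $j$, where $j=i$ is allowed;
* at rate $Q_{ij}-k_{ij}$, it moves to $j\ne i$ without a mark.

Then $\eta$ has generator $Q$. Write $z_s$ for the mark at time $s$. Sums, products and suprema involving $z_s$ run over marked times. Their expectations are computed by the compensation formula, with kernel $K_{\eta_{s-}}(dz,j)\,ds$. Put
$$
A_t=\int_0^tc_{\eta_s}h(\eta_s)\,ds+\sum_{s\le t}\langle h,z_s\rangle,\qquad
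\mathcal I=\int_0^\infty e^{-\lambda s}\,dA_s.
$$

Under $\mathbb P_o$, let $\sigma_k$ be the first time at which the total time spent at $o$ equals $k$, and write $\sigma=\sigma_1$. These times cut the marked path into independent, identically distributed cycles. The mean time spent at $i$ in one cycle is $\nu_i/\nu_o$, so $\mathbb E_o\sigma<\infty$. Let
$$
J=1\vee\sup_{s\le\sigma}|z_s|.
$$

**Lemma 7.** We have $A_t<\infty$ for all $t$ almost surely, and
$$
\mathbb E_o\log^+A_\sigma<\infty\iff\mathbb E_o\log J<\infty\iff\text{(K)}.
$$

*Proof.* Let
$$
N=\sum_{s\le\sigma}\log^+\frac{h(\eta_{s-})}{h(\eta_s)},
$$
where the sum is over all jumps of $\eta$. Since $\log^+x\le x$ and $\sum_{j\ne i}Q_{ij}h_i/h_j\le C_0$, we have $\mathbb E_oN\le C_0\mathbb E_o\sigma<\infty$. The path $\log h(\eta)$ starts and ends the cycle at $0$, so its total increase and its total decrease both equal $N$. Thus
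$$
e^{-N}\le h(\eta_s)\le e^N\qquad(0\le s\le\sigma). \tag{5.2}
$$

Next put
$$
B=\sum_{s\le\sigma}\frac{\langle h,z_s\rangle}{(1\vee|z_s|)\,h(\eta_s)},\qquad
B'=\sum_{s\le\sigma}\mathbf 1_{|z_s|>1}\frac{|z_s|\,h(\eta_{s-})}{\langle h,z_s\rangle}.
$$
At state $i$, the compensators of these sums grow at the respective rates
$$
\int(1\wedge|z|)\frac{\langle h,z\rangle}{h_i}\,\Pi_i(dz)\le C_0+q,\qquad
\int_{|z|>1}|z|\,\Pi_i(dz)\le C_0.
$$
So $B$ and $B'$ are integrable. By (5.2),
$$
A_\sigma\le e^N(C_0\sigma+JB),\qquad J\le1+e^NB'A_\sigma.
$$
By (5.1), a cycle has only finitely many marks with $|z|>1$. So $J$ is finite, and hence so is $A_\sigma$. This gives $A_t<\infty$ for all $t$. Taking logarithms in the two bounds proves the first equivalence.

For the second, kill the chain at its first mark with $|z|>x$, where $x\ge1$. The killed chain has generator
$$
Q_{ij}-K_i(\{|z|>x\},j)=L^x_{ij}h_j/h_i-\lambda\mathbf 1_{i=j}.
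$$
Its total time at $o$ therefore has mean $G_x$. By the strong Markov property this time is exponentially distributed, or almost surely infinite when $G_x=\infty$. Hence $\mathbb P_o(J>x)=1-e^{-1/G_x}$, and
$$
\mathbb E_o\log J=\int_1^\infty\big(1-e^{-1/G_x}\big)\frac{dx}x.
$$
Since $G_x\ge G_1>0$, this integral is finite exactly when (K) holds. ∎

### 5.2 A criterion in terms of the spine

**Lemma 8.** $\mathbf P_{\delta_o}(W>0)>0$ if and only if $\mathbb P_o(\mathcal I<\infty)>0$.

*Proof.* Let $\chi(x)=\int_0^1e^{-ux}\,du$ for $x\ge0$. This function is decreasing and convex, and
$$
e^{-x}-1+x=x(1-\chi(x)),\qquad e^{-x}\le\chi(x)\le1-e^{-1}(1\wedge x). \tag{5.3}
$$

*A Feynman–Kac formula.* Fix $t>0$ and $f\ge0$ with $f/h$ bounded. For $s\le t$, put
$$
f_s=V_{t-s}f,\qquad r_s=e^{\lambda s}f_s/h,\qquad
D_s=\exp\Big(-\int_0^sc_{\eta_u}f_u(\eta_u)\,du\Big)\prod_{u\le s}\chi(\langle f_u,z_u\rangle).
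$$
We claim that
$$
r_0(i)=\mathbb E_i[r_t(\eta_t)D_t]. \tag{5.4}
$$

Suppose first that $f$ has finite support. Since $f_s\le M_{t-s}f$, both $f_s$ and $r_s$ are bounded on $[0,t]\times E$. By (5.3), the equation $\partial_sf_s=\Psi(\cdot,f_s)$ becomes
$$
\partial_sr_s(i)+Qr_s(i)-c_if_s(i)r_s(i)-\sum_j\int\big(1-\chi(\langle f_s,z\rangle)\big)r_s(j)\,K_i(dz,j)=0.
$$
All terms are bounded, by (5.1) and the bound $1-\chi(x)\le1\wedge x$. By the compensation formula, the drift of $r_s(\eta_s)D_s$ is $D_s$ times the left side evaluated at $i=\eta_s$. So this process is a martingale, and (5.4) follows.

For general $f$, take finitely supported functions increasing to $f$. The corresponding $f_s$ and $r_s$ increase to their limits. By monotone convergence in $-\log D_t$, the corresponding $D_t$ decrease to their limit. Bounded convergence gives (5.4).

*Sufficiency.* Take $f=e^{-\lambda t}h$. Then $f_s\le e^{-\lambda s}h$, so $D_t\ge e^{-\mathcal I}$ by (5.3). Formula (5.4) gives
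$$
-\log\mathbf E_{\delta_o}e^{-W_t}\ge\mathbb E_oe^{-\mathcal I}.
$$
If $\mathbb P_o(\mathcal I<\infty)>0$, letting $t\to\infty$ shows that $\mathbf P_{\delta_o}(W>0)>0$.

*Necessity.* Suppose $\mathbf P_{\delta_o}(W>0)>0$, and take $f_s=v_{e^{-\lambda s}}$ for all $s\ge0$. By (2.2), $f_s=V_{t-s}f_t$ and $0\le r_s\le1$. Also $r_0(o)>0$. By (5.4) and the Markov property, $r_s(\eta_s)D_s$ is a bounded right-continuous martingale. So its limit is positive on an event $F$ with $\mathbb P_o(F)>0$.

On $F$ we have $\liminf_sr_s(\eta_s)>0$ and $D_\infty>0$. By (5.3), the latter implies
$$
\int_0^\infty c_{\eta_s}f_s(\eta_s)\,ds<\infty,\qquad
\sum_s\big(1\wedge\langle f_s,z_s\rangle\big)<\infty. \tag{5.5}
$$
The first bound shows that the continuous part of $\mathcal I$ is finite on $F$.

For the marks, apply Jensen's inequality with the probability weights $z_jh_j/\langle h,z\rangle$:
$$
\sum_j\frac{z_jh_j}{\langle h,z\rangle}\Big(1\wedge\big(e^{-\lambda s}\langle h,z\rangle r_s(j)\big)\Big)\le1\wedge\langle f_s,z\rangle.
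$$
It follows that the compensator of
$$
\sum_{s\le t}1\wedge\big(e^{-\lambda s}\langle h,z_s\rangle r_s(\eta_s)\big) \tag{5.6}
$$
is at most the compensator of the sum in (5.5). An adapted increasing process with bounded jumps and its continuous compensator have finite limits on the same event, up to a null set. (To see this, stop either one when it first exceeds a given level, and take expectations.) Therefore (5.6) has a finite limit almost surely on $F$.

Since $\liminf_sr_s(\eta_s)>0$ on $F$ and $A_t<\infty$ for finite $t$, we conclude that $\sum_se^{-\lambda s}\langle h,z_s\rangle<\infty$ there. Thus $\mathcal I<\infty$ almost surely on $F$. ∎

### 5.3 Proof of Theorem 2(c)

Let $\lambda>0$ and put $a_k=A_{\sigma_k}-A_{\sigma_{k-1}}$. Then
$$
\sum_{k\ge1}e^{-\lambda\sigma_k}a_k\le\mathcal I\le\sum_{k\ge1}e^{-\lambda\sigma_{k-1}}a_k,
\qquad \sigma_k/k\to\mathbb E_o\sigma\in(0,\infty).
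$$
The $a_k$ are independent copies of $A_\sigma$. By Lemma 7 and the Borel–Cantelli lemmas, $\limsup_kk^{-1}\log^+a_k$ is almost surely $0$ if (K) holds, and almost surely $\infty$ otherwise. So $\mathcal I$ is almost surely finite in the first case and almost surely infinite in the second.

Lemma 8 and Step 1 of Section 3 now show that $\mathbf E_\mu W=\langle h,\mu\rangle$ under (K), and that $W=0$ almost surely otherwise.

Assume (K). Theorem 2(b) gives $\{W>0\}\subset\mathcal S$ almost surely. Conversely, $v_1(i)>0$ for every $i$, and (2.2) gives
$$
\mathbf P_\mu(W>0\mid\mathcal F_t)=\mathbf P_{X_t}(W>0)\ge1-e^{-v_1(i)X_t(i)}.
$$
Along rational times the left side tends to $\mathbf 1_{W>0}$, by Lévy's zero–one law. On $\mathcal S$, the right side has positive upper limit along rational times for some $i$, by right-continuity. Hence $W>0$ almost surely on $\mathcal S$. ∎

## 6. Proof of Theorem 1

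**Part (a).** If $L$ is not $\lambda$-positive, apply Proposition 6.

Suppose $L$ is $\lambda$-positive and $\lambda\le0$. Since $X$ is not deterministic and the spine is irreducible, $\mathbb P_o(A_\sigma>0)>0$. Summing over cycles gives $\mathcal I\ge A_\infty=\infty$ almost surely. By Lemma 8 and Step 1 of Section 3, $W=0$. The claim follows from $e^{-\lambda t}X_t(i)\le W_t/h_i$ and right-continuity.

**Part (b).** The same inequality gives $\limsup_tt^{-1}\log X_t(i)\le\lambda$. For the lower bound we use two estimates, valid for every finite initial measure $\mu'$.

*First estimate.* If $0<a<M_T(i,j)$, there is $b>0$ such that
$$
\mathbf P_{\mu'}(X_T(j)<ax)\le e^{-bx}\qquad\text{whenever }\mu'_i\ge x>0. \tag{6.1}
$$
Indeed, $\theta^{-1}V_T(\theta\mathbf 1_j)(i)\to M_T(i,j)$ as $\theta\downarrow0$. Choose $\theta$ with $b=V_T(\theta\mathbf 1_j)(i)-a\theta>0$, and apply Markov's inequality to $e^{-\theta X_T(j)}$.

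*Second estimate.* For every $T>0$ there is $b'>0$ such that
$$
\mathbf P_{\mu'}\Big(\inf_{s\le T}X_s(j)<b'x\Big)\le e^{-b'x}\qquad\text{whenever }\mu'_j\ge x>0. \tag{6.2}
$$
The function $e^{-y}-1+y$ is $1$-Lipschitz on $[0,\infty)$. Together with (1.1), this gives a constant $C>0$ such that
$$
\Psi(j,f)\le\Psi(j,f(j)\mathbf 1_j)\le Cf(j)\qquad\text{for }0\le f\le e^{C_0}.
$$
For $\theta,s\in[0,1]$ we have $V_s(\theta\mathbf 1_j)\le e^{C_0}$. The differential equation for $V$ therefore gives $V_s(\theta\mathbf 1_j)(j)\ge\theta e^{-Cs}$. By the Markov property over time steps of length at most $1$,
$$
\exp\big(-e^{-C(T-s)}X_s(j)\big),\qquad0\le s\le T,
$$
is a right-continuous supermartingale. Put $b'=e^{-CT}/2$. The supermartingale starts at a value at most $e^{-2b'x}$, and it exceeds $e^{-b'x}$ whenever $X_s(j)<b'x$. The maximal inequality gives (6.2).

*Conclusion.* Fix $i,j\in E$, $x>0$ and $0<\gamma<\lambda$. Choose $T$ with $M_T(i,i)>e^{\gamma T}$. If $\mu'_i\ge x$, then (6.1) and the Markov property show that the event
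$$
F=\{X_{nT}(i)\ge xe^{\gamma nT}\text{ for all }n\ge0\}
$$
satisfies
$$
\mathbf P_{\mu'}(F)\ge p:=\prod_{n\ge0}\big(1-\exp(-bxe^{\gamma nT})\big)>0.
$$
By (6.1) for the pair $(i,j)$, followed by (6.2), there is $a'>0$ such that the probabilities
$$
\mathbf P_{\mu'}\Big(X_{nT}(i)\ge xe^{\gamma nT},\ \inf_{(n+1)T\le s\le(n+2)T}X_s(j)<a'xe^{\gamma nT}\Big)
$$
are summable in $n$. So, up to a null set, $F$ is contained in
$$
F'=\Big\{\liminf_{t\to\infty}t^{-1}\log X_t(j)\ge\gamma\Big\}.
$$
Thus $\mathbf P_{\mu'}(F')\ge p$ whenever $\mu'_i\ge x$. Choosing $i$ with $\mu_i>0$ and $x=\mu_i$ shows that $\mathbf P_\mu(\mathcal S)>0$.

For general $i$ and $x$, the event $F'$ is invariant under time shifts, so
$$
\mathbf P_\mu(F'\mid\mathcal F_t)\ge p\,\mathbf 1_{X_t(i)\ge x}.
$$
By Lévy's zero–one law along rational times, $F'$ holds almost surely on $\{\limsup_tX_t(i)>x\}$. Taking all $i,j$ and all rational $x,\gamma$ completes the proof. ∎

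## 7. Proof of Corollary 3, and counterexamples

By Lemma 7, it suffices to show that $\mathbb E_o\log J<\infty$.

Under (i), put
$$
B''=\sum_{s\le\sigma}\mathbf 1_{|z_s|>1}|z_s|^{p-1}\frac{h(\eta_{s-})}{h(\eta_s)}.
$$
At state $i$, its compensator grows at rate $\int_{|z|>1}|z|^p\,\Pi_i(dz)$, which is bounded. So $B''$ is integrable. By (5.2), $J^{p-1}\le1+e^{2N}B''$, and hence $\mathbb E_o\log J<\infty$.

Under (ii),
$$
\mathbb E_o\log J\le\mathbb E_o\sum_{s\le\sigma}\log^+|z_s|
=\frac1{\nu_o}\sum_i\frac{\nu_i}{h_i}\int\langle h,z\rangle\log^+|z|\,\Pi_i(dz)<\infty.
$$

Example 2 below proves the last assertion of the corollary. Both examples belong to the model of [KP], satisfy (1.3), and survive locally with positive probability. Each therefore disproves the conjecture as originally stated.

**Example 1 (failure of $\lambda$-positivity).** Let $E=\mathbb Z$, $c\equiv1$ and $\Pi\equiv0$. Let $L_{i,i\pm1}=1$, with all other entries zero. Then $\lambda=2$, and with $h\equiv1$ the spine is a simple random walk. By Theorem 2(a), $e^{-2t}X_t(i)\to0$ almost surely.

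**Example 2 ($\lambda$-positivity and a uniform $x\log x$ bound do not suffice).** Let
$$
E=\{0,1,2,\dots\}\cup\{1',2',\dots\},\qquad o=0,\qquad c\equiv1.
$$
The nonzero entries of $L$ are
$$
L_{0,k'}=2^{-k},\qquad L_{k',k}=2^{-k},\qquad L_{k,k-1}=2\qquad(k\ge1).
$$
Put $x_k=\exp(2^k)$. Let $\Pi_{k'}$ have a single atom, of mass $2^{-k}/x_k$, at the measure $x_k\delta_k$. Let all other $\Pi_i$ vanish. Then (1.1) holds, and
$$
\sup_i\int|z|\log^+|z|\,\Pi_i(dz)=1.
$$
This is a process of [KP], with $\beta\equiv2$, $b\equiv0$ and $\ell\equiv0$.

The function given by $h(k)=2^k$ and $h(k')=1$ satisfies $Lh=h$. The chain with generator $L_{ij}h_j/h_i-\mathbf 1_{i=j}$ leaves every state at rate $1$. From $0$ it jumps to $k'$ with probability $2^{-k}$, and then follows the path
$$
k'\to k\to k-1\to\dots\to0.
$$
It is positive recurrent, so $\lambda=1$ and $L$ is $\lambda$-positive.

Every jump $k'\to k$ carries a mark of size $x_k$, and there are no other marks. Recall that $G_x$ is the mean time spent at $0$ before the first mark larger than $x$. Hence, for $x\ge e$,
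$$
\frac1{G_x}=\sum_{k:\,2^k>\log x}2^{-k}\ge\frac1{\log x}.
$$
So (K) fails. By Theorem 2, $e^{-t}X_t(i)\to0$ almost surely for every $i$. By Theorem 1, nevertheless, $t^{-1}\log X_t(i)\to1$ on the event $\mathcal S$, which has positive probability. ∎
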